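# A Lower Bound on the Photon Yield of an Equilibrating Quark-Gluon Plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** The photon yield of a chemically undersaturated quark-gluon plasma is bounded from below using the complete leading-order rate, including the Landau-Pomeranchuk-Migdal (LPM) effect. We prove that the LPM factor falls strictly more slowly than the inverse square root of the scattering strength. This bounds the fugacity dependence of bremsstrahlung and of annihilation with scattering from both sides at every photon energy. At fixed energy density, the higher temperature compensates the largest possible loss of bremsstrahlung caused by dilution. For two flavors and $\alpha_s=0.3$, the $k_T^2$-weighted yield is at least $\frac23\langle\epsilon_q/\epsilon_q^{\rm eq}\rangle$ times its equilibrium value, where $\epsilon_q$ is the energy density in quarks. This holds for every ideal flow and every fugacity history with $\lambda_q\le\lambda_g\le1$. The constant is within a factor $3/2$ of the best possible, and no such bound exists for lower moments of the emission rate. A weaker bound holds without the fugacity ansatz.

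## I. INTRODUCTION

The matter formed in an ultrarelativistic heavy ion collision is expected to begin with fewer partons, and especially fewer quarks, than chemical equilibrium requires. At a given energy density it then has fewer emitters but is hotter. Photons from the early stage are sensitive to both effects.

Mustafa and Thoma [1] studied this competition by attaching fugacities to the incoming partons of the two-loop bremsstrahlung rates. In a hydrodynamical calculation they found a suppression by a factor of one to five. Dutta et al. [2] showed that the smaller thermal masses remove one power of the fugacity from these rates. The complete leading-order rate also requires the LPM resummation of Arnold, Moore and Yaffe (AMY) [3], which has been extended to non-equilibrium distributions [4–6]. Using it, Gelis et al. [7] observed numerically that dilution and heating nearly cancel for one set of initial conditions. Kinetic theory simulations have since followed the pre-equilibrium stage and found bremsstrahlung to dominate [8].

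These results refer to particular histories of the plasma. Hydrodynamical studies still rescale the equilibrium rate by assumed powers of the quark fugacity [9,10], and Ref. [10] identifies the power for the inelastic processes as an open issue. To our knowledge it has not been shown how large the suppression can be in general. Here we derive a bound on it that needs no model of chemical equilibration.

In Sec. II we recall the rate and prove an inequality for the LPM factor. Sec. III connects the rate with the yield of an expanding plasma, Sec. IV contains the bounds on the yield, and Sec. V our conclusions.

## II. PHOTON PRODUCTION FROM AN UNSATURATED PLASMA

We consider two massless flavors and isotropic distributions $f_g$ and $f_q=f_{\bar q}$. Define

$$I_1=\int dp\,p\,(3f_g+2f_q),\qquad I_2=\int dp\,p^2\,[3f_g(1+f_g)+2f_q(1-f_q)].$$

The Debye mass, the asymptotic quark mass and the temperature of the soft gluon field are [5,6]

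$$m_D^2=\frac{2g^2}{\pi^2}I_1,\qquad m_\infty^2=\frac{4g^2}{3\pi^2}\int dp\,p\,(f_g+f_q),\qquad T_*=\frac{I_2}{2I_1}.$$

The leading-order rate $R=k\,dN_\gamma/d^4x\,d^3k$ is the sum of a $2\to2$ part $R_{22}$, bremsstrahlung $R_b$, and annihilation with scattering $R_a$. The last two are [3–6]

$$R_b=2\mathcal N T_*\int_0^\infty dp\,\frac{p^2+p'^2}{k^2}\,f_q(p')[1-f_q(p)]\,\Phi(\eta,\kappa),\qquad p'=p+k,\tag{1}$$

$$R_a=\mathcal N T_*\int_0^k dp\,\frac{p^2+p'^2}{k^2}\,f_q(p)f_q(p')\,\Phi(\eta,\kappa),\qquad p'=k-p,\tag{2}$$

with $\hat e^2=\sum_fe_f^2$ and

$$\mathcal N=\frac{4\alpha\alpha_s\hat e^2}{\pi^4},\qquad \eta=\frac{\pi I_2}{3I_1^2}\,\frac{pp'}{k},\qquad \kappa=\frac{m_\infty^2}{m_D^2}\in\left[\tfrac29,\tfrac13\right].$$

The factor $\Phi$ follows from the AMY integral equation with the collision kernel $\frac43g^2T_*m_D^2/[q_\perp^2(q_\perp^2+m_D^2)]$ [11]. In impact parameter space [12] we write its solution as $\mathbf f\propto\mathbf x_\perp\psi(u)/u$, with $u=m_D^2x_\perp^2$. Then

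$$\psi''=(r+is)\psi,\qquad r=\frac{\kappa}{4u},\qquad s=\frac\eta4\,w(u),\qquad \psi(0)=1,\quad\psi(\infty)=0,\tag{3}$$

$$\Phi=\frac12\int_0^\infty w|\psi|^2du=-\frac2\eta\,{\rm Im}\,\psi'(0).\tag{4}$$

Here $w=V/u$ and

$$V(u)=\tfrac12\ln\frac u4+\gamma_E+K_0(\sqrt u)=\int_0^\infty\frac{dq}{q}\,[1-J_0(q)]\,\frac{u}{u+q^2}.\tag{5}$$

Two limits are known. For single scattering in equilibrium, where $\kappa=\frac14$, one has [11]

$$\Phi(0,\tfrac14)=\frac12\int_0^\infty\frac{dq}{q(1+q^2)}\left[\frac{1+2q^2}{q\sqrt{1+q^2}}\,{\rm arsinh}\,q-1\right]=\frac12 .$$

For $\eta\to\infty$ the leading-logarithmic LPM result [13] reads

$$\Phi\simeq\sqrt{\frac{\ln\eta}{32\,\eta}}.\tag{6}$$

We now show that, for all $\eta>0$ and $\kappa>0$,

$$\boxed{\;-\frac12<\frac{\partial\ln\Phi}{\partial\ln\eta}<0,\qquad -1<\frac{\partial\ln\Phi}{\partial\ln\kappa}<0.\;}\tag{7}$$

By Eq. (6), the value $-\frac12$ cannot be improved. The proof has four steps.

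*Step 1: properties of the kernel.* Let $\nu=-uw'/w$. Equation (5) shows that $V$ is increasing and concave and that $0<\nu<1$. With the Cauchy-Schwarz inequality it also gives

$$ww''\ge2w'^2.\tag{8}$$

Hence $u\nu'/\nu=1+\nu-u^2w''/(\nu w)\le1-\nu$.

With $\hat\partial=u\,d/du$ we have

$$\hat\partial^2V=\tfrac14uK_0(\sqrt u),\qquad \hat\partial^2(\nu V)=\tfrac18u^{3/2}K_1(\sqrt u).$$

Both $V$ and $\nu V$ vanish at $u=0$, together with their $\hat\partial$-derivatives.

The function $K_0(x)=\frac12\int dt\,e^{-x\cosh t}$ is log-concave in $\ln x$, because its integrand is jointly log-concave in $\ln x$ and $t$. Integration preserves log-concavity [14]. Thus $V$ is log-concave in $\ln u$, which means that $\nu$ increases.

Next, $xK_1(x)$ decreases. The property that $h(u)/u$ decreases is preserved by $h\mapsto\int_0^uh\,du'/u'$. Therefore $\nu w$ decreases, that is, $u\nu'/\nu\le\nu$.

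Introduce the Liouville variable $\xi=\int_0^u\sqrt s\,du'$. Since $\nu$ increases, $s(u')\le s(u)(u/u')^{\nu(u)}$ for $u'<u$, and so $\xi\le u\sqrt s/(1-\nu/2)$. Combining these facts,

$$0\le\frac{d\ln\nu}{d\ln\xi}\le\frac{\min(\nu,1-\nu)}{1-\nu/2}\le\frac23.\tag{9}$$

*Step 2: the phase of $\psi$ turns slowly.* The function $\chi=s^{1/4}\psi$ obeys

$$\chi_{\xi\xi}=(i+\delta)\chi,\qquad \delta=\frac rs-s^{-3/4}(s^{-1/4})''.$$

Equation (8) gives $\delta\ge0$. Write $Z=-\chi_\xi/\chi=A+iB$. Then

$$B|\chi|^2=\int_\xi^\infty|\chi|^2d\xi'=\int_u^\infty s|\psi|^2du'\equiv N(u)>0.$$

In the direction of decreasing $\xi$, denoted by a dot,

$$\dot A=\delta+B^2-A^2,\qquad \dot B=1-2AB.$$

For $\delta=0$ one trajectory is

$$A_0=\frac{\sinh\tau+\sin\tau}{\sqrt2\,(\cosh\tau-\cos\tau)},\qquad B_0=\frac{\sinh\tau-\sin\tau}{\sqrt2\,(\cosh\tau-\cos\tau)},\qquad\dot\tau=\sqrt2 .$$

On it $\dot B_0$ has the sign of $1-\cos\tau\cosh\tau$. Thus $B_0$ rises from zero to a first maximum $B_*$ at some $\tau_*\in(3\pi/2,2\pi)$. There $2A_0B_0=1$, so

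$$1<2B_*^2=\frac{\sinh\tau_*-\sin\tau_*}{\sinh\tau_*+\sin\tau_*}<\frac{\sinh(3\pi/2)+1}{\sinh(3\pi/2)-1}<\omega\equiv1.04 .$$

Let $\Omega$ be the region $0<B\le B_*$ lying on or to the right of this arc. On the arc, $\delta\ge0$ pushes $A$ into $\Omega$. On the upper edge $\dot B\le0$, and at the corner the flow points along that edge. Hence $\Omega$ is invariant.

Since $\delta\ge0$, infinity is a limit point in Weyl's sense [15]. The decaying solution is therefore the limit $L\to\infty$ of solutions with $Z(L)\in\Omega$. We conclude that $2B^2\le\omega$ everywhere.

Now write $\psi=|\psi|e^{-i\phi/2}$ and $\ell=\ln[N(0)/N(u)]$. Both $\phi$ and $\ell$ vanish at $u=0$, and

$$0<\frac{d\xi}{d\ell}=B\le\sqrt{\omega/2},\qquad \frac{d\phi}{d\xi}=2B,\qquad \frac{d\phi}{d\ell}=2B^2\le\omega.\tag{10}$$

*Step 3: three identities.* Let $\langle h\rangle_\ell=\int_0^\infty h\,e^{-\ell}d\ell$, which is the average with weight $s|\psi|^2du$. Put $q=r+is$ and $\rho=r/s=\kappa/(\eta V)$.

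The Wronskian of two neighbouring solutions shows that a change $\Delta q$ changes $\eta\Phi=2N(0)$ by $2\,{\rm Im}\int\Delta q\,\psi^2du$ to first order. The logarithmic divergence of $\psi'$ at $u=0$ is real and does not enter. Thus

$$\frac{\partial\ln\Phi}{\partial\ln\eta}=\langle\cos\phi\rangle_\ell-1,\qquad \frac{\partial\ln\Phi}{\partial\ln\kappa}=-\langle\rho\sin\phi\rangle_\ell.\tag{11}$$

Equation (3) also implies the virial relation

$$\frac d{du}\left[u(\psi'^2-q\psi^2)-\psi\psi'\right]=-[r+i(2-\nu)s]\,\psi^2 .$$

Integrating its imaginary part gives

$$2\langle\cos\phi\rangle_\ell-1=\langle\nu\cos\phi\rangle_\ell+\langle\rho\sin\phi\rangle_\ell.\tag{12}$$

Because $\langle\cos\phi\rangle_\ell<1$, all four inequalities in Eq. (7) follow once both terms on the right of Eq. (12) are positive.

*Step 4: the two signs.* The sine term is positive if $\phi$ never reaches $\pi$. Otherwise let the index 2 label the point where it does. Since $\rho$ decreases and $d\ell\ge d\phi/\omega$,

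$$\langle\rho\sin\phi\rangle_\ell\ge\rho_2e^{-\ell_2}\left(\frac2\omega-1\right)>0 .$$

The cosine term is positive if $\phi$ never reaches $\pi/2$. Otherwise let the index 1 label that point, and put $t=|\ell-\ell_1|$. By Eq. (10), $\xi\ge\phi/\sqrt{2\omega}$ and $|\xi-\xi_1|\le t\sqrt{\omega/2}$.

For $\ell<\ell_1$, these bounds and Eq. (9) give $\nu/\nu_1\ge(1+\omega t/\phi)^{-2/3}$. Here $\phi+\omega t\ge\pi/2$, and in that range $e^t(1+\omega t/\phi)^{-2/3}$ increases with $t$. Therefore

$$e^t\,\nu/\nu_1\ge e^{(\pi/2-\phi)/\omega}(2\phi/\pi)^{2/3}.$$

For $\ell>\ell_1$, put $z=\pi/2+\omega t\ge\phi$. Then $\nu/\nu_1\le(2z/\pi)^{2/3}$, and $\cos\phi\ge\cos\min(z,\pi)$, where the right side is not positive.

Using $d\ell\ge d\phi/\omega$ in the first region and adding the two,

$$\langle\nu\cos\phi\rangle_\ell\ge\frac{\nu_1}{\omega}\,e^{\pi/2\omega-\ell_1}\left(\frac2\pi\right)^{2/3}\int_0^\infty z^{2/3}e^{-z/\omega}\cos\min(z,\pi)\,dz .$$

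The last integral equals

$$\frac{\Gamma(5/3)\cos(\frac53\arctan\omega)}{(1+\omega^{-2})^{5/6}}-e^{-\pi/\omega}\int_0^\infty(\pi+v)^{2/3}e^{-v/\omega}(1-\cos v)\,dv .$$

The first term exceeds $0.118$. The weight $e^{-v/\omega}(1-\cos v)$ has mass below $0.541$ and mean below $2.04$. By Jensen's inequality the second term is less than $0.0488\times0.541\times5.19^{2/3}<0.080$. The difference is positive, and Eq. (7) is proved.

*An explicit bound.* We also need an absolute lower bound on $\Phi$. It comes from a one-sided variant of the variational method of Ref. [3].

For $v=ue^{-cu}$, partial integration of Eq. (3) gives $\int\psi\,(-v''+rv+isv)\,du=1$. The Cauchy-Schwarz inequality then yields

$$\frac2\Phi\le\frac{\eta^2}4\int wv^2du+4\int\frac{(rv-v'')^2}{w}\,du .$$

Both $V$ and, by Eq. (8), $1/w$ are concave. Jensen's inequality therefore gives $2/\Phi\le X\eta^2+Y$, where, with $\beta=\kappa/4c$,

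$$X=\frac{V(1/c)}{16c^2},\qquad Y=\frac{c\,(5+6\beta+2\beta^2)}{w(\bar u)},\qquad \bar u=\frac{3+4\beta+2\beta^2}{2c\,(5+6\beta+2\beta^2)}.$$

**Table I.** Upper bounds on $X$ and $Y$ for $\kappa=\frac14$.

| $c$ | $X$ | $Y$ | range of $\eta$ |
|---|---|---|---|
| 1/5 | 1.22 | 5.48 | $[0,1.3]$ |
| 2/5 | 0.21 | 7.19 | $[1.3,4]$ |
| 2/3 | 0.056 | 9.51 | $[4,8]$ |
| 1 | 0.0191 | 12.27 | $[8,12]$ |

In each row $\frac14(X\eta^2+Y)^2\le8+5\eta$ holds at both ends of the range, and hence throughout by convexity. At $\eta=12$ the left side is below $5\eta$, so Eq. (7) extends the bound to all larger $\eta$. Using Eq. (7) for the $\kappa$ dependence as well,

$$\Phi(\eta,\kappa)\ge\frac{\min(1,1/4\kappa)}{\sqrt{8+5\eta}}\qquad\text{for all }\eta.\tag{13}$$

*Fugacity dependence.* As in Ref. [1], let $f_g=\lambda_gn_B$ and $f_q=\lambda_qn_F$, and assume $0<\lambda_q\le\lambda_g\le1$. At fixed $T$, the ratios of the energy density, $m_\infty^2$, $m_D^2$ and $I_2$ to their equilibrium values are, respectively,

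$$\Lambda=\frac{16\lambda_g+21\lambda_q}{37},\qquad \mu=\frac{2\lambda_g+\lambda_q}3,\qquad D=\frac{3\lambda_g+\lambda_q}4,$$

$$Q=\tfrac34\lambda_g[c_g+(1-c_g)\lambda_g]+\tfrac14\lambda_q[\tfrac32c_g+(1-\tfrac32c_g)\lambda_q],\qquad c_g=\frac{6\zeta(3)}{\pi^2}\simeq0.7308 .$$

Thus $T_*=TQ/D$, $\kappa=\mu/4D$ and $\eta=Qpp'/(\pi D^2kT)$. Comparing terms, and using convexity for $Q\ge D^2$, we find

$$\lambda_q\le\Lambda\le\mu\le D,\qquad Q\ge D^2,\qquad Q\ge c_gD,\qquad 0.822\,\mu\le Q\le\tfrac98\mu .\tag{14}$$

Undersaturation therefore raises $\eta$ by the factor $Q/D^2\ge1$ and lowers $\kappa$. It raises the Pauli factor in Eq. (1) by a factor between $1$ and $2-\lambda_q$. Equation (7) gives, at the same $T$ and for every $k$,

$$\sqrt Q\le\frac{R_b}{\lambda_qR_b^{\rm eq}}\le(2-\lambda_q)\frac Q\mu,\qquad \sqrt Q\le\frac{R_a}{\lambda_q^2R_a^{\rm eq}}\le\frac Q\mu.\tag{15}$$

For saturated gluons, $\sqrt Q\ge0.86$ and $Q/\mu\le1.13$. Apart from the relief of Pauli blocking, the two inelastic rates then scale as $\lambda_q$ and $\lambda_q^2$ to within 14%.

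For Boltzmann statistics, multiplying both fugacities by $\lambda$ changes only the prefactors and $\eta\propto1/\lambda$. The local power of $\lambda$ then lies strictly between $1$ and $\frac32$ for $R_b$, and between $2$ and $\frac52$ for $R_a$. The powers $1$ and $2$ of Ref. [2] are limiting values. The powers $2$ and $3$ of Ref. [1] are never reached.

## III. HYDRODYNAMIC EXPANSION AND CHEMICAL EQUILIBRATION

An isotropic gas of massless partons has pressure $\epsilon/3$ whatever its composition. In ideal hydrodynamics, the energy density $\epsilon(x)$ and the velocity $U^\mu(x)$ are therefore independent of the fugacities. We compare plasmas with the same initial $\epsilon$ and $U^\mu$, and end the emission at the same energy density. At every point,

$$T=T_{\rm eq}\,\Lambda^{-1/4},\qquad \epsilon_q/\epsilon_q^{\rm eq}=\lambda_q/\Lambda .$$

The fugacities may be arbitrary functions of space and time, subject to $\lambda_q\le\lambda_g\le1$. The coupling is held fixed.

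Our observable is $W=\int k_T^2\,dN_\gamma$. Define the rest-frame moment

$$M=4\pi\int_0^\infty k^3R\,dk\equiv\frac4\pi\,\alpha\alpha_s\hat e^2\,T^6\,m(\lambda_g,\lambda_q).$$

Isotropy gives $\int(d^3k/k)\,k^\mu k^\nu R=\frac13M(4U^\mu U^\nu-g^{\mu\nu})$. Hence $W=\frac23\int d^4x\,(1+2U_T^2)M$, and

$$\frac W{W^{\rm eq}}=\left\langle\frac{m}{\Lambda^{3/2}\,m^{\rm eq}}\right\rangle.\tag{16}$$

The space-time average has the positive weight $\epsilon^{3/2}(1+2U_T^2)$, which does not depend on the chemistry. Heating thus contributes $\Lambda^{-3/2}$. This is the inverse of the largest power of dilution that Eq. (7) allows for bremsstrahlung.

The same moment controls the spectrum in a familiar case. For Bjorken flow with transverse area $S$ and constant fugacities, integration over all proper times gives

$$\frac{dN_\gamma}{d^2k_T\,dy}=\frac{S\tau_i^2M(\tau_i)}{\pi k_T^4}.$$

Where the time limits are unimportant, a bound on $M$ is therefore a bound at each $k_T$.

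## IV. RESULTS

Our main result is that, for all $0<\lambda_q\le\lambda_g\le1$ and $\alpha_s\le0.3$,

$$m\ge5.7\,\lambda_q\sqrt\Lambda.\tag{17}$$

At $\alpha_s=0.3$, the coupling used in Ref. [1], it implies

$$\boxed{\;\frac W{W^{\rm eq}}\ge\frac23\left\langle\frac{\epsilon_q}{\epsilon_q^{\rm eq}}\right\rangle.\;}\tag{18}$$

For smaller $\alpha_s$ the constant $\frac23$ is replaced by $5.7/m^{\rm eq}(\alpha_s)$. Equilibrium itself shows that the constant cannot exceed one.

To derive Eq. (17) we bound the three parts of $m=m_{22}+m_b+m_a$. Momenta are in units of $T$, and $F_j=\int p^jn_F\,dp$.

*The $2\to2$ processes.* The leading-order rate is obtained from the tree-level matrix elements with the invariant momentum transfer cut off at $m_\infty^2$ [16]. This remains true for isotropic distributions, whose soft quark self-energy has the equilibrium form [5,17].

Let the incoming quark and its partner have energies $p_1,p_2$ and invariant mass squared $\hat s=4p_1p_2\sigma$. The variable $\sigma$ is uniform on $[0,1]$. If the momentum transfer from the quark to the photon is $-(1-z)\hat s$, the azimuthal average of the squared photon energy is

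$$\overline{k^2}=z^2p_1^2+(1-z)^2p_2^2+2z(1-z)(2-\sigma)\,p_1p_2 .$$

The squared matrix elements are proportional to $\frac1{1-z}+1-z$ for Compton scattering and to $\frac12\left(\frac z{1-z}+\frac{1-z}z\right)$ for annihilation. Integrating over $z$ and $\sigma$, the terms without a final-state distribution contribute

$$\frac2{\pi^2}\int p_1dp_1\,p_2dp_2\,f_q(p_1)\Big\{f_g(p_2)\left[p_1^2\left(L-\tfrac{17}{12}\right)+\tfrac74p_1p_2+\tfrac34p_2^2\right]+f_q(p_2)\left[p_1^2\left(L-\tfrac53\right)+p_1p_2\right]\Big\},$$

where $L=\ln(4p_1p_2/m_\infty^2)-1$. The integrals factorize into zeta functions and their derivatives.

The remaining terms are proportional to $\lambda_q^2\lambda_g$. In them Bose enhancement cancels Pauli blocking at small momentum transfer, so their coefficient $c_3$ is a pure number. Altogether,

$$\frac{m_{22}}{\lambda_q}=2.841\,\mu\ln\frac3{4\pi\alpha_s\mu}+2.565\,\lambda_g+1.186\,\lambda_q+c_3\lambda_q\lambda_g.\tag{19}$$

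*Equilibrium input.* AMY [3] give, for two flavors,

$$m^{\rm eq}=\int dk\,k^3n_F\left[\ln\frac1{m_\infty}+\frac12\ln2k+C_{22}+C_{\rm coll}\right],$$

$$C_{22}\simeq\frac{0.041}k-0.3615+1.01\,e^{-1.35k},\qquad C_{\rm coll}\simeq\sqrt{\frac43}\left[\frac{0.548\ln(12.28+1/k)}{k^{3/2}}+\frac{0.133\,k}{\sqrt{1+k/16.27}}\right].$$

For $0.2\le k\le50$ the stated errors are $0.02$ (absolute) and 3% (relative), respectively. The rest of the range contributes less than $0.01$ to $m^{\rm eq}$. These fits are our only numerical input from the literature.

The terms $\frac12\ln2k+C_{22}$ integrate to $3.82\pm0.12$, so Eq. (19) gives $c_3=0.07\pm0.12$. The term $C_{\rm coll}$ gives $m_b^{\rm eq}+m_a^{\rm eq}=5.00\pm0.15$. At $\alpha_s=0.3$ the total is $m^{\rm eq}\simeq8.2$. We use only

$$c_3\ge-0.1,\qquad m_b^{\rm eq}+m_a^{\rm eq}\ge4.85,\qquad m^{\rm eq}\le8.5 .$$

For $\alpha_s\le0.3$ and $\lambda_q\le\lambda_g$, Eq. (19) is at least $\mu[3+2.84\ln(1/\mu)]$. This function increases on $(0,1]$, and $\mu\ge\Lambda$. Hence

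$$\frac{m_{22}}{\lambda_q\sqrt\Lambda}\ge H(\Lambda)\equiv\sqrt\Lambda\left(3+2.84\ln\frac1\Lambda\right).\tag{20}$$

*Collinear processes at moderate dilution.* Since $\Phi\le\frac12$ in equilibrium, Eq. (2) gives $m_a^{\rm eq}\le\frac4{\pi^2}(F_3F_0+F_2F_1)<2.2$. Equations (14) and (15) then imply

$$\frac{m_b+m_a}{\lambda_q\sqrt\Lambda}\ge0.906\,(2.65+2.2\lambda_q).\tag{21}$$

*Bremsstrahlung at strong dilution.* With $k=xP$ and $p=\bar xP$, where $\bar x=1-x$, Eq. (1) becomes

$$M_b=8\pi\mathcal NT_*\int dP\,P^4f_q(P)\int_0^1dx\,x(1+\bar x^2)\,[1-f_q(\bar xP)]\,\Phi.\tag{22}$$

We use $1-f_q\ge1-\Lambda/2$ and Eq. (13), and apply Jensen's inequality in $P$, whose mean is $F_5/F_4<5.07$. With Eq. (14) this gives

$$\frac{m_b}{\lambda_q}\ge\frac{8F_4}{\pi^2}\left(1-\frac\Lambda2\right)\int_0^1\frac{x^{3/2}\,dx}{\sqrt{a^2x+b^2\bar x}},\qquad a=3.88,\quad b=\frac{3.135}{\sqrt\Lambda}.$$

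The weight $(a^2x+b^2\bar x)^{-1/2}$ has mass $2/(a+b)$ and mean $(a+2b)/[3(a+b)]$. Jensen's inequality for $x^{3/2}$ yields

$$\frac{m_b}{\lambda_q\sqrt\Lambda}\ge G(\Lambda)\equiv6.56\left(1-\frac\Lambda2\right)\frac{(1+0.62\sqrt\Lambda)^{3/2}}{(1+1.24\sqrt\Lambda)^{5/2}}.\tag{23}$$

The function $G$ decreases, and $H$ has a single maximum. Their minima on an interval therefore lie at its ends. Table II collects the resulting bounds. In its last row we use $\lambda_q\ge(37\Lambda-16)/21\ge0.295$.

**Table II.** Lower bounds on the contributions to $m/(\lambda_q\sqrt\Lambda)$.

| $\Lambda$ | $2\to2$, Eq. (20) | collinear | from | sum |
|---|---|---|---|---|
| $(0,0.002]$ | 0 | 5.96 | Eq. (23) | 5.96 |
| $[0.002,0.02]$ | 0.92 | 4.91 | Eq. (23) | 5.83 |
| $[0.02,0.085]$ | 1.99 | 3.72 | Eq. (23) | 5.71 |
| $[0.085,0.2]$ | 2.91 | 2.82 | Eq. (23) | 5.73 |
| $[0.2,0.6]$ | 3.38 | 2.40 | Eq. (21) | 5.78 |
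| $[0.6,1]$ | 3.00 | 2.98 | Eq. (21) | 5.98 |

This proves Eq. (17). Equation (18) follows from Eq. (16) and $5.7/8.5>2/3$.

*Application.* The six sets of initial conditions in Ref. [1] have gluon fugacities between $0.05$ and $0.76$. All have $\lambda_q/\lambda_g\ge0.155$, and hence $\lambda_q/\Lambda\ge0.297$. Provided $\lambda_q/\lambda_g$ does not fall during the evolution, and $\lambda_q\le\lambda_g\le1$ continues to hold, $W$ is suppressed by a factor of at most $5.1$. This is true for any nuclear profile, transverse flow and reaction rates.

*Hard photons.* For bremsstrahlung there is a bound above every threshold $K$, and it needs no numerical input. With $\theta=\Lambda^{-1/4}\ge1$, scale invariance gives $R_b^{\rm eq}(k;T)=\theta^2R_b^{\rm eq}(k/\theta;T_{\rm eq})$. Rescaling $k$ produces the factor $\theta^6$ and lowers the threshold to $K/\theta$. Equations (14) and (15) then give, for any $\alpha_s$,

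$$\int_{k_T>K}k_T^2\,dN_b\ \ge\ 0.9\,\inf\left(\frac{\lambda_q}\Lambda\right)\int_{k_T>K}k_T^2\,dN_b^{\rm eq}.\tag{24}$$

*The dilute limit.* Let $\Lambda\to0$ at fixed $\lambda_q/\lambda_g$. Then $m_{22}=O(\Lambda^2\ln\Lambda)$, and $m_a/m_b=O(\Lambda)$.

Equations (6) and (7) give $\Phi\le{\rm const}\sqrt{\ln(2+\eta)/\eta}$. By dominated convergence we may insert Eq. (6) in Eq. (22). The $x$ integral is $51\pi/128$, so

$$m\simeq\frac{51F_{7/2}}{64\sqrt{2\pi}}\,\lambda_q\sqrt{Q\ln\frac1\Lambda}\simeq3.56\,\lambda_q\sqrt{Q\ln\frac1\Lambda}.\tag{25}$$

At fixed energy density all powers of the dilution cancel, and $M$ grows as $\sqrt{\ln(1/\Lambda)}$. With the rates of Ref. [1] it would vanish as $\Lambda^{1/2}$, up to a logarithm. With those of Ref. [2] it would grow as $\Lambda^{-1/2}$.

The same calculation for the moment $\int(d^3k/k)\,k^nR$ with $n\ge0$ gives $\Lambda^{(2-n)/4}\sqrt{\ln(1/\Lambda)}$. The second moment is therefore the lowest for which a bound uniform in the dilution exists.

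*General distributions.* A lower bound survives without the fugacity ansatz. For any isotropic $f_g$ and any isotropic $f_q\le\frac12$,

$$M_b\ge\frac1{62}\,\alpha\alpha_s\hat e^2\,\epsilon_q^{3/2}.\tag{26}$$

To see this, restore physical units and put $n_j=\int p^jf_q\,dp$ and $\bar P=n_3/n_2$. For any $h>0$,

$$pf_g\le hp^2f_g(1+f_g)+\frac{(1-hp)_+^2}{4h},\qquad pf_q\le hp^2f_q(1-f_q)+\frac p2\left(1-\frac{hp}2\right)_+ .$$

Integration gives $I_1\le hI_2+11/(12h^2)$. Minimizing over $h$ gives $T_*^{-2}\le13.5\,I_2^{-2/3}$.

The condition $f_q\le\frac12$ implies $I_2\ge n_2$. It also implies $n_2^{1/3}\le0.734\,\bar P$, since a step function minimizes $n_3$ at fixed $n_2$. By Eq. (13),

$$T_*\Phi\ge\frac34\left[\frac{79.3\,\bar P}{n_2}+\frac{20\pi}{3n_2}\,\frac{P\bar x}{x}\right]^{-1/2}.$$

In Eq. (22) the weight $x(1+\bar x^2)$ has mass $\frac7{12}$, and the mean of $\bar x/x$ is $\frac97$. We apply Jensen's inequality first in $\bar x/x$. We then apply it in $P$, with weight $P^2f_q$, to the convex function $P^2(a'+b'P)^{-1/2}$. The result is

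$$M_b\ge\frac{7\pi}4\,\mathcal N\,\frac{n_3^{3/2}}{\sqrt{107}}.$$

With $\epsilon_q=12n_3/\pi^2$ this gives Eq. (26). The constant is only about 3% of the total equilibrium value at $\alpha_s=0.3$, but no assumption about the shape of the distributions enters.

## V. SUMMARY AND CONCLUSION

We have bounded the photon emission of an undersaturated plasma using the complete leading-order rate. The rate and its limiting forms were known. The new ingredient is Eq. (7), which controls the LPM factor at every scattering strength and gives the two-sided fugacity bounds of Eq. (15).

The moderate suppression found in Ref. [1] and the near cancellation found in Ref. [7] have a general counterpart in Eq. (18). At fixed energy density and fixed quark share of the energy, dilution reduces the $k_T^2$-weighted yield below that share of the equilibrium yield by at most one third. A strong suppression of this observable thus requires a small fraction of the energy to be carried by quarks. Small fugacities alone do not produce it.

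These statements concern the leading-order local rate in an isotropic plasma with ideal flow. Its use at $\alpha_s=0.3$ is an extrapolation. The rate also assumes formation times short compared with the expansion time, which restricts the physical range of Eq. (25). The constants in Eqs. (17) and (18) rely on the stated accuracy of the AMY fits, and we have not determined their optimal values. Extending the bound to anisotropic distributions remains open.
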